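\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}

\title[Solitary waves for cubic Dirac equations]{Solitary waves at all frequencies $0<\omega<m$ for cubic Dirac equations with scalar and pseudoscalar self-interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the cubic Dirac equation in $\R^3$ with Lorentz invariant interaction $a(\bar\psi\psi)^2+b(i\bar\psi\gamma^5\psi)^2$, where $a>0$ and $b\ge0$, has a smooth, exponentially decaying solitary wave for every frequency $0<\omega<m$ and every half-integer angular momentum. For $b>0$ the problem is Sobolev supercritical and the radial ansatz is not available. Earlier results required either subcritical growth or a frequency close to the mass.
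\end{abstract}

\maketitle

\section{Introduction}

We look for localized solutions of the nonlinear Dirac equation
\begin{equation}\label{NLD}
-i\alpha\cdot\nabla\psi+m\beta\psi-\omega\psi=\partial_SF(S,P)\,\beta\psi+\partial_PF(S,P)\,\Gamma\psi,\qquad \psi:\R^3\to\C^4 .
\end{equation}
Here $m>0$, the matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are those of Dirac, $\gamma^5=-i\alpha_1\alpha_2\alpha_3$ and $\Gamma=i\beta\gamma^5$. The real functions
\[
S=\psi^\dagger\beta\psi,\qquad P=\psi^\dagger\Gamma\psi
\]
are the scalar and pseudoscalar densities. Each solution gives a solitary wave $e^{-i\omega t}\psi(x)$ of a Lorentz invariant evolution equation. We write $J_3$ for the total angular momentum about the third axis.

The model case of our results is the cubic equation.

\begin{Thm}\label{Th:cubic}
Let $a>0$, $b\ge0$ and $0<\omega<m$. For every $j\in\frac12+\Z$, the equation
\begin{equation}\label{cubic}
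-i\alpha\cdot\nabla\psi+m\beta\psi-\omega\psi=aS\,\beta\psi+bP\,\Gamma\psi
\end{equation}
has a nonzero, exponentially decaying solution $\psi\in C^\infty(\R^3;\C^4)$ with $J_3\psi=j\psi$.
\end{Thm}

No parameter is assumed to be small or large, and the spin one-half case $j=\pm\frac12$ is included. The choice $a=b$ gives the vector (Thirring) and axial self-interactions, see Section~\ref{sec:rem}.

Equation \eqref{cubic} comes from the models of extended particles proposed and studied numerically by Finkelstein and his collaborators in the 1950s \cite{FLR,FFK}. When $b=0$ it is the Soler model \cite{So}, which a separation of variables reduces to ordinary differential equations. Cazenave and V\'azquez \cite{CV} solved this case for all $0<\omega<m$, and excited states were found in \cite{BCDM}. These solutions have $j=\pm\frac12$.

When $b\neq0$ that reduction fails. Moreover the energy space $H^{1/2}(\R^3)$ embeds in $L^q$ only up to $q=3$, whereas the interaction is quartic. Two results are available, and both are reviewed in \cite[Section 1]{ELS}. By a linking argument, Esteban and S\'er\'e \cite{ES} obtained a solution for each $0<\omega<m$ when
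\begin{equation}\label{powers}
F(S,P)=\frac a{p_1}\abs{S}^{p_1}+\frac b{p_2}\abs{P}^{p_2},\qquad a,b>0,
\end{equation}
under the subcriticality condition $1<p_1,p_2<\frac32$. This excludes the physical exponents $p_1=p_2=2$. Ounaies \cite{Ou} reached these exponents by perturbing the nonlinear Schr\"odinger equation, but only for $\omega$ sufficiently close to $m$. To our knowledge, existence for \eqref{cubic} with $b>0$ on the whole interval $0<\omega<m$ has remained open. Theorem~\ref{Th:cubic} settles this question.

The general setting is as follows.

\subsection{The nonlinearity}
We identify $(S,P)$ with $Z=S+iP\in\C$ and set $\nabla F=\partial_SF+i\partial_PF$. We assume that
\begin{itemize}
\item[$(F_1)$] $F\in C^1(\C;\R)$ is convex, $F(0)=0$ and $\nabla F(0)=0$.
\end{itemize}

\subsection{The growth conditions}
We allow the equation to grow at most cubically:
\begin{itemize}
\item[$(F_2)$] $\abs{\nabla F(Z)}\le C(1+\abs Z)$.
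\end{itemize}
We also require one of two superlinearity conditions:
\begin{itemize}
\item[$(F_3)$] $F(Z)/\abs Z\to\infty$ as $\abs Z\to\infty$;
\item[$(F_3')$] $F$ depends only on $S$, and $F(S)/\abs S\to\infty$ as $\abs S\to\infty$.
\end{itemize}
We put $E=\C$ in the first case and $E=\R$ in the second, so that $\nabla F$ takes its values in $E$. No Ambrosetti--Rabinowitz condition is imposed.

\subsection{The symmetry}
The choice of representation is immaterial. We use the chiral one, in which
\[
\alpha_l=\begin{pmatrix}\sigma_l&0\\0&-\sigma_l\end{pmatrix},\quad
\beta=\begin{pmatrix}0&I\\I&0\end{pmatrix},\quad
\Gamma=\begin{pmatrix}0&-iI\\iI&0\end{pmatrix},\quad
J_3=-i\partial_\theta+\frac12\begin{pmatrix}\sigma_3&0\\0&\sigma_3\end{pmatrix}.
\]
The $\sigma_l$ are the Pauli matrices and $(r,\theta,z)$ are cylindrical coordinates.

We can now state the general theorem. It contains Theorem~\ref{Th:cubic}, and it covers \eqref{powers} for all $1<p_1,p_2\le2$.

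\begin{Thm}\label{Th:main}
Assume $(F_1)$, $(F_2)$, and either $(F_3)$ or $(F_3')$. Let $0<\omega<m$ and $j\in\frac12+\Z$. Then \eqref{NLD} has a nonzero solution $\psi\in\bigcap_{2\le q<\infty}W^{1,q}(\R^3;\C^4)$ with $J_3\psi=j\psi$. For every $0<\nu<\sqrt{m^2-\omega^2}$ there is $C>0$ such that
\[
\abs{\psi(x)}\le Ce^{-\nu\abs x},\qquad x\in\R^3 .
\]
If $F$ is smooth, so is $\psi$.
\end{Thm}

Away from the axis, cylindrical symmetry makes the problem two-dimensional. This is what allows supercritical powers in the construction of solutions concentrating on circles by Bonheure, Di Cosmo and Mercuri \cite{BDM}. In our case two difficulties survive the reduction. The cubic Dirac equation is still critical in the plane, and it is still supercritical on the axis.

We overcome the first difficulty by taking the potential $\Phi=\nabla F(Z)$ as the unknown. We minimize a convex cost among the potentials that bind a state at energy at most $\omega$. Optimal potentials for Dirac operators are studied in \cite{DGPV}, and the quadratic form that expresses the constraint is obtained by eliminating half of the spinor, as in \cite{DES}. With our ansatz the Dirac operator becomes an operator of Vekua type. The similarity principle \cite{Ve}, in its version for $L^2$ coefficients due to Baratchart, Borichev and Chaabi \cite{BBC}, then gives compactness with no energy threshold. Related global estimates appear in \cite{NRT}.

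For the second difficulty, we use weights in the manner of Agmon \cite{Ag} to exploit the centrifugal term. When $j=\frac12$ they give exactly the scale invariant bound. The minimality of $\Phi$ allows us to improve this bound by a small power, which is enough for regularity.

Section~\ref{sec:planar} solves the planar problem. Section~\ref{sec:axis} contains the estimates near the axis, and Section~\ref{sec:init} returns to $\R^3$. Section~\ref{sec:rem} discusses consequences and limits of the theorem. The following notation is used throughout:
\begin{itemize}
\item[-] $\Pi=\{y=(r,z):r>0\}$, and integrals are over $\Pi$ with respect to $dr\,dz$ unless otherwise indicated;
\item[-] $D=\partial_r+i\partial_z$ and $\bar D=\partial_r-i\partial_z$;
\item[-] a bar denotes complex conjugation, and $\zeta\cdot\zeta'=\re(\bar\zeta\zeta')$ for $\zeta,\zeta'\in\C$;
\item[-] if $B$ is a disc, $tB$ is the concentric disc with $t$ times its radius, and $[u]_{q,B}=\bigl(\abs B^{-1}\int_B\abs u^q\bigr)^{1/q}$.
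\end{itemize}
A rotation of angle $\pi$ about the first axis preserves \eqref{NLD} and changes $j$ into $-j$. We therefore fix $j\ge\frac12$ and set
\[
k=\frac jr,\qquad h=\omega+k .
\]

\section{Existence for the planar problem}\label{sec:planar}

Write $\psi=(\xi,\eta)$ with $\xi,\eta\in\C^2$. Then $Z=2\xi^\dagger\eta$. With $\Phi=\nabla F(Z)$ and $M=m-\Phi$, equation \eqref{NLD} reads
\begin{equation}\label{chiral}
-i\sigma\cdot\nabla\xi+\bar M\eta=\omega\xi,\qquad i\sigma\cdot\nabla\eta+M\xi=\omega\eta .
\end{equation}
The vectors
\[
e_\pm=\frac1{\sqrt{8r}}\begin{pmatrix}e^{i(j-\frac12)\theta}\\ \pm i\,e^{i(j+\frac12)\theta}\end{pmatrix}
\]
are orthogonal, and $\abs{e_\pm}^2=1/(4r)$. From $\partial_1\pm i\partial_2=e^{\pm i\theta}(\partial_r\pm\frac ir\partial_\theta)$ we get, for functions $f,g$ of $(r,z)$,
\[
-i\sigma\cdot\nabla(fe_++ge_-)=(kf-Dg)\,e_++(\bar Df-kg)\,e_- .
\]
Given $w,v:\Pi\to\C$, we make the ansatz
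\begin{equation}\label{ansatz}
\xi=\bar w\,e_++\bar v\,e_-,\qquad \eta=v\,e_++w\,e_- .
\end{equation}
It satisfies
\begin{equation}\label{densities}
J_3\psi=j\psi,\qquad Z=\frac{wv}r,\qquad \abs\psi^2=\frac{\abs w^2+\abs v^2}{2r}.
\end{equation}
Off the axis, the second equation in \eqref{chiral} becomes
\begin{equation}\label{planar}
Dw+M\bar w=(\omega+k)v,\qquad -\bar Dv+M\bar v=(\omega-k)w\qquad\text{in }\Pi,
\end{equation}
and the first becomes the complex conjugate of \eqref{planar}.

Consider the Legendre transform
\[
G(\zeta)=\sup_{Z\in\C}\bigl(\zeta\cdot Z-F(Z)\bigr),\qquad\zeta\in E .
\]
It is convex and finite on $E$, hence locally Lipschitz, and $G\ge0=G(0)$. We have $\zeta\cdot Z\le F(Z)+G(\zeta)$, with equality if and only if $\zeta=\nabla F(Z)$. By $(F_1)$ and $(F_2)$, $F(Z)\le\delta\abs Z+C_\delta\abs Z^2$ for each $\delta>0$. Therefore, with a new constant,
\begin{equation}\label{Glower}
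\abs\zeta\le\delta+C_\delta\,G(\zeta)^{1/2},\qquad\zeta\in E .
\end{equation}
In particular $G(\zeta)>0$ for $\zeta\ne0$.

By a \emph{potential} we mean a measurable function $\Phi:\Pi\to E$ with finite cost
\[
\cC(\Phi)=\int r\,G(\Phi).
\]
By \eqref{Glower}, potentials belong to $L^2_\loc(\Pi)$. For $u\in L^4_\loc(\Pi;\C)$ we define the distribution
\[
L_\Phi u=Du+(m-\Phi)\bar u .
\]
Let $H_\Phi$ be the real vector space of those $u\in L^4_\loc(\Pi;\C)$ for which $L_\Phi u\in L^2_\loc(\Pi)$ and
\[
\norm u_\Phi^2=\int\frac{\abs{L_\Phi u}^2}h+h\abs u^2<\infty .
\]
On this space we consider the quadratic form
\[
Q_\Phi(u)=\int\frac{\abs{L_\Phi u}^2}h+(k-\omega)\abs u^2=\norm u_\Phi^2-2\omega\norm u_{L^2}^2,
\]
with associated real bilinear form $Q_\Phi(\cdot,\cdot)$. A potential is called \emph{binding} if $Q_\Phi(u)\le0$ for some $u\in H_\Phi\setminus\{0\}$. We set
\begin{equation}\label{defc}
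c=\inf\{\cC(\Phi):\Phi\text{ is a binding potential}\}.
\end{equation}

This section is devoted to the following statement.

\begin{Thm}\label{Th:planar}
Under the assumptions of Theorem~\ref{Th:main}, the infimum \eqref{defc} is attained by a binding potential $\Phi$. There is $w\in H_\Phi\setminus\{0\}$ such that, with $v=L_\Phi w/h$ and $M=m-\Phi$,
\begin{itemize}
\item[(i)] $Q_\Phi(w,u)=0$ for all $u\in H_\Phi$;
\item[(ii)] $w$ and $v$ belong to $L^2(\Pi)\cap L^4_\loc(\Pi)$ and solve \eqref{planar};
\item[(iii)] the orthogonal projection $Y$ of $wv$ onto $E$ is nonzero on a set of positive measure;
\item[(iv)] $\Phi=\nabla F(wv/r)$ almost everywhere.
\end{itemize}
\end{Thm}

We shall use some standard facts about $D$. Let $T$ be the convolution with $1/(2\pi(r+iz))$ on $\R^2$, so that $DTf=f$. It maps $L^{4/3}(\R^2)$ boundedly into $L^4(\R^2)$. For a disc $B$, it also maps $L^2(B)$, extended by zero, boundedly into $W^{1,2}(B)$. By the Calder\'on--Zygmund inequality, if $u$ and $Du$ are in $L^t(B)$ with $1<t<\infty$, then their norms control the $W^{1,t}$ norm of $u$ on smaller concentric discs. In particular $H_\Phi\subset W^{1,4/3}_\loc(\Pi)$.

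The next lemma is a form of the similarity principle, compare \cite[Lemma 3.1]{BBC}. Its point is that $\Lambda$ need not be small.

\begin{Lem}\label{Lem:vekua}
Let $B$ be a disc of radius $R$, let $\norm M_{L^2(B)}\le\Lambda$ and let $g\in L^2(B)$. Suppose that $u\in L^2(B)\cap L^4_\loc(B)$ solves $Du+M\bar u=g$ or $-\bar Du+M\bar u=g$. Then, for $2\le q<\infty$ and $1<t<2$,
\begin{align*}
[u]_{q,\frac12B}&\le C(\Lambda,q)\bigl([u]_{2,B}+R\,[g]_{2,B}\bigr),\\
\norm u_{W^{1,t}(\frac12B)}&\le C(\Lambda,t,R)\bigl(\norm u_{L^2(B)}+\norm g_{L^2(B)}\bigr).
\end{align*}
\end{Lem}

\begin{proof}
After conjugating and rescaling, we may consider the first equation with $R=1$ and $\norm u_{L^2}+\norm g_{L^2}\le1$. Since $Du\in L^{4/3}_\loc$, we have $u\in W^{1,4/3}_\loc(B)$.

Let $f=M\bar u/u$ at the points of $B$ where $u\ne0$, and $f=0$ elsewhere. Then $s=Tf$ satisfies $\norm s_{W^{1,2}(B)}\le C\Lambda$. By Trudinger's inequality, $\norm{e^{\abs s}}_{L^q(B)}\le C(\Lambda,q)$ for all $q<\infty$. Both $e^s$ and $u$ are thus in $W^{1,4/3}_\loc\cap L^4_\loc$, and the product rule gives
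\[
D(e^su)=e^s(Du+fu)=e^sg .
\]
By H\"older's inequality, $e^su$ and $e^sg$ are bounded in $L^t(B)$ for every $t<2$. Hence $e^su$ is bounded in $W^{1,t}(\frac34B)$ for every $t<2$, and so in $L^q(\frac34B)$ for every $q<\infty$. Multiplying by $e^{-s}$, we find that $u$ is bounded in every $L^q(\frac34B)$. Then $Du=g-M\bar u$ is bounded in $L^t(\frac34B)$ for $t<2$, which gives the second estimate.
\end{proof}

Let $\chi$ be a bounded, real, locally Lipschitz function on $\Pi$ with $\abs{\nabla\chi}\le Ch$. For $u\in H_\Phi$ we have $L_\Phi(\chi u)=\chi L_\Phi u+uD\chi$. Thus $\chi u\in H_\Phi$, and expanding the squares gives
\begin{equation}\label{IMS}
Q_\Phi(\chi u)=Q_\Phi(u,\chi^2u)+\int\frac{\abs{\nabla\chi}^2}h\abs u^2 .
\end{equation}
We fix $\chi_l\in C_c^\infty(\Pi)$ such that $0\le\chi_l\le1$, $\abs{\nabla\chi_l}\le Ch$ uniformly in $l$, and $\chi_l=1$ on any given compact set for large $l$. It suffices to cut off at $r\sim1/l$ and at $\abs y\sim l$. By dominated convergence, every $u\in H_\Phi$ satisfies
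\begin{equation}\label{cutoff}
\int\frac{\abs{\nabla\chi_l}^2}h\abs u^2\to0,\qquad\norm{\chi_lu-u}_\Phi\to0 .
\end{equation}

The condition $\omega<m$ enters through an inequality of Hardy type.

\begin{Lem}\label{Lem:hardy}
There is $r_*>0$ such that, for every potential $\Phi$ and every $u\in H_\Phi$,
\[
Q_\Phi(u)\ge(m-\omega)\int\abs u^2-2\int_{\{r>r_*\}}\abs\Phi\abs u^2 .
\]
\end{Lem}

\begin{proof}
By \eqref{cutoff} we may suppose that $u$ has compact support. Then $u^2\in W^{1,1}$. Let $\tau=\tau(r)$ be Lipschitz and nondecreasing, with values in $[0,1]$. From $\abs{L_\Phi u-h\tau\bar u}^2\ge0$ we get
\[
\frac{\abs{L_\Phi u}^2}h\ge\tau\re D(u^2)+2\tau(m-\re\Phi)\abs u^2-h\tau^2\abs u^2 .
\]
An integration by parts gives $Q_\Phi(u)\ge\int W\abs u^2-2\int\tau\abs\Phi\abs u^2$, where
\[
W=2m\tau-\omega(1+\tau^2)+k(1-\tau^2)-\tau'\ge2(m-\omega)+(k-2m)(1-\tau)-\tau' .
\]
Let $r_0=j/(4m)$ and $t=\log(r_0/r)$, so that $k=4me^t$. Choose $\tau=1$ for $t\le0$ and $\tau=(1-\delta t)_+$ for $t>0$, where $\delta>0$ satisfies $4m\delta e^{2/j}\le j(m-\omega)$. Then $(k-2m)(1-\tau)\ge k(1-\tau)/2$ everywhere. The derivative $\tau'$ vanishes unless $0<t<1/\delta$, in which case it equals $\delta k/j$. This is at most $k(1-\tau)/2$ if $t\ge2/j$, and at most $m-\omega$ if $t<2/j$. Hence $W\ge m-\omega$, and the lemma holds with $r_*=r_0e^{-1/\delta}$.
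\end{proof}

\begin{Lem}\label{Lem:min}
The infimum \eqref{defc} is attained, and $c>0$.
\end{Lem}

\begin{proof}
Binding potentials exist. Indeed, let $B\subset\{k\le\omega/2\}$ be a disc and $\Phi=m\one_B$. For real $u\in C_c^\infty(B)$ we have
\[
Q_\Phi(u)\le\frac1\omega\int\abs{\nabla u}^2-\frac\omega2\int u^2,
\]
which is negative for a suitable $u$ if $B$ is large.

Let $(\Phi_n)$ be a minimizing sequence, and write $Q_n=Q_{\Phi_n}$. Put
\[
\mu_n=\inf\{Q_n(u):u\in H_{\Phi_n},\ \norm u_{L^2}=1\}\in[-\omega,0].
\]
As $\Phi_n$ is binding, we can pick $w_n$ with $\norm{w_n}_{L^2}=1$ and $Q_n(w_n)\le\min(0,\mu_n+1/n)$. Then $\norm{w_n}_{\Phi_n}^2\le2\omega$.

We first exclude vanishing. Take discs $B_i$ of radius $r_*/2$, with centres $(r_i,z_i)$ in $\{r\ge r_*\}$ and with bounded overlap, such that the discs $\frac12B_i$ cover $\{r\ge r_*\}$. On $B_i$ the function $h$ is uniformly bounded. By \eqref{Glower}, $\norm{m-\Phi_n}_{L^2(B_i)}$ is bounded uniformly in $i$ and $n$. Lemma~\ref{Lem:vekua} gives
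\begin{equation}\label{sumL4}
\sum_i\norm{w_n}_{L^4(\frac12B_i)}^2\le C\norm{w_n}_{\Phi_n}^2\le C .
\end{equation}
Lemma~\ref{Lem:hardy} and \eqref{Glower} with $\delta=(m-\omega)/4$ yield
\[
\frac{m-\omega}2\le C\int_{\{r>r_*\}}G(\Phi_n)^{1/2}\abs{w_n}^2\le C\,\cC(\Phi_n)^{1/2}\Bigl(\int_{\{r>r_*\}}\frac{\abs{w_n}^4}r\Bigr)^{1/2}.
\]
In view of \eqref{sumL4}, for each $n$ there is an index $i$ with $\norm{w_n}^2_{L^4(\frac12B_i)}\ge r_i/C$. The left-hand side is bounded, so these $r_i$ are bounded as well. After translations in $z$, the $L^4$ norm of $w_n$ on a fixed compact subset of $\Pi$ is bounded away from zero.

By \eqref{Glower}, Lemma~\ref{Lem:vekua} and Rellich's theorem, along a subsequence
\[
\Phi_n\rightharpoonup\Phi\ \text{ in }L^2_\loc(\Pi),\qquad w_n\to w\ne0\ \text{ in }L^4_\loc(\Pi).
\]
The functions $L_{\Phi_n}w_n$ are bounded in $L^2_\loc$ and converge to $L_\Phi w$ as distributions, hence weakly in $L^2_\loc$. By lower semicontinuity, $\Phi$ is a potential, $\cC(\Phi)\le c$ and $w\in H_\Phi$.

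It remains to see that $\Phi$ is binding. The form $Q_n-\mu_n\norm\cdot_{L^2}^2$ is nonnegative. Its value is at most $1/n$ at $w_n$, and is bounded at $\chi_l^2w_n$. By the Cauchy--Schwarz inequality, for fixed $l$ and $n\to\infty$,
\[
Q_n(w_n,\chi_l^2w_n)=\mu_n\int\chi_l^2\abs{w_n}^2+o(1)\le o(1).
\]
From \eqref{IMS} and lower semicontinuity we obtain
\[
Q_\Phi(\chi_lw)\le\int\frac{\abs{\nabla\chi_l}^2}h\abs w^2 .
\]
Now \eqref{cutoff} gives $Q_\Phi(w)\le0$, so $\Phi$ is a minimizer. By Lemma~\ref{Lem:hardy} the zero potential is not binding, and therefore $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:planar}]
Let $\Phi$ be a minimizer and let $w\in H_\Phi\setminus\{0\}$ satisfy $Q_\Phi(w)\le0$. Denote by $X$ the vector space of bounded measurable functions $\Theta:\Pi\to E$ that vanish outside some compact set on which $\Phi$ is bounded. If $\Theta\in X$, then $\Phi+\Theta$ is a potential, $H_{\Phi+\Theta}=H_\Phi$, and
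\begin{equation}\label{variation}
Q_{\Phi+\Theta}(w)=Q_\Phi(w)-2\int\Theta\cdot(wv)+\int\frac{\abs\Theta^2\abs w^2}h .
\end{equation}
Since $c>0$, there is a compact set $K_0$ of positive measure on which $\Phi$ is bounded and nonzero. By convexity, the potentials $\Phi_t=(1-t\one_{K_0})\Phi$ satisfy
\begin{equation}\label{cheaper}
\cC(\Phi_t)\le c-c_0t\quad(0\le t\le1),\qquad c_0=\int_{K_0}rG(\Phi)>0 .
\end{equation}

\emph{Proof of (i).} If $Q_\Phi(u)<0$ for some $u$, then $\Phi_t$ is binding for small $t>0$, in contradiction with \eqref{cheaper}. Thus $Q_\Phi\ge0$ and $Q_\Phi(w)=0$. This gives (i), that is,
\begin{equation}\label{weak}
\int v\cdot L_\Phi u=\int(\omega-k)\,w\cdot u,\qquad u\in H_\Phi .
\end{equation}

\emph{Proof of (ii).} We have $\int h(\abs v^2+\abs w^2)=\norm w_\Phi^2<\infty$. The first equation in \eqref{planar} is the definition of $v$, and the second is \eqref{weak} for $u\in C_c^\infty(\Pi)$.

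To show that $v\in L^4_\loc$, take a disc $B\Subset\Pi$ so small that $\norm T_{L^{4/3}\to L^4}\norm M_{L^2(B)}\le\frac12$. For $g\in L^2(B)$, the contraction principle provides $u\in L^4(B)$ with $u=T(\one_B(g-M\bar u))$ in $B$ and $\norm u_{L^4(B)}\le C\norm g_{L^{4/3}(B)}$. If $\chi\in C_c^\infty(B)$ is real, then $L_\Phi(\chi u)=\chi g+uD\chi$, so $\chi u\in H_\Phi$. Inserting $\chi u$ in \eqref{weak} we get
\[
\Bigl|\int\chi v\cdot g\Bigr|\le C\norm u_{L^2(B)}\le C\norm g_{L^{4/3}(B)} .
\]
By duality, $\chi v\in L^4$.

\emph{Proof of (iii).} Suppose that $Y=0$ almost everywhere. Then $\re(wv)=0$ and $\Phi\cdot(wv)=0$. The function
\[
q(t,\mu)=\int\frac{\abs{hv+(m(\mu-1)+t\one_{K_0}\Phi)\bar w}^2}{\mu\omega+k}+(k-\mu\omega)\abs w^2
\]
is smooth near $(0,1)$, and
\[
q(0,1)=\partial_tq(0,1)=0,\qquad\partial_\mu q(0,1)=-\omega\int(\abs v^2+\abs w^2)<0 .
\]
Hence there is $A>0$ such that $q(t,\mu)\le0$ for $\mu=1+At^2$ and all small $t>0$. Set $\tilde w(y)=w(y/\mu)$ and $\tilde\Phi(y)=\mu^{-1}\Phi_t(y/\mu)$. A change of variables gives $Q_{\tilde\Phi}(\tilde w)=\mu\,q(t,\mu)$, so $\tilde\Phi$ is binding. But $G(\zeta/\mu)\le G(\zeta)/\mu$, whence
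\[
\cC(\tilde\Phi)\le\mu^2\cC(\Phi_t)\le(1+At^2)^2(c-c_0t)<c
\]
for small $t>0$. This is a contradiction.

\emph{Proof of (iv).} The functions $f_0(\Theta)=\cC(\Phi+\Theta)-c$ and $f_1(\Theta)=Q_{\Phi+\Theta}(w)$ are finite and convex on $X$, and $f_0\ge0$ wherever $f_1\le0$. By (iii) there is a compact set $K_1\subset\Pi$ of positive measure on which $\Phi,w,v$ are bounded and $Y\ne0$. By \eqref{variation}, $f_1(t\one_{K_1}Y)<0$ for small $t>0$. This is Slater's condition, so the multiplier rule for convex problems gives $\lambda\ge0$ with $f_0+\lambda f_1\ge0$ on $X$. By \eqref{cheaper}, $\lambda>0$. Multiplying $w$ and $v$ by $\sqrt{2\lambda}$, which preserves (i)--(iii), we may assume that $\lambda=\frac12$.

Let $Z=wv/r$ and let $K\subset\Pi$ be any compact set on which $\Phi,w,v$ are bounded. Take $\Theta=t\one_K(\nabla F(Z)-\Phi)$ in the inequality $f_0+\frac12f_1\ge0$. Using the convexity of $G$ and \eqref{variation}, dividing by $t$ and letting $t\to0^+$, we obtain
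\begin{align*}
0&\le\int_Kr\bigl(G(\nabla F(Z))-G(\Phi)-(\nabla F(Z)-\Phi)\cdot Z\bigr)\\
&=\int_Kr\bigl(\Phi\cdot Z-F(Z)-G(\Phi)\bigr).
\end{align*}
The last integrand is nonpositive, so it vanishes. Thus $\Phi=\nabla F(Z)$ almost everywhere in $K$. Countably many such sets exhaust $\Pi$ up to a null set.
\end{proof}

\section{Behaviour of solutions near the axis}\label{sec:axis}

From now on $\Phi,w,v$ are given by Theorem~\ref{Th:planar}. By \eqref{densities}, a bound $\abs w+\abs v\le C$ corresponds to $\abs\psi\le Cr^{-1/2}$, which is the scale invariant singularity of the cubic equation. We shall do slightly better.

For $z_0\in\R$, let $\rho$ be the distance to $(0,z_0)$ and let $U_R=\{y\in\Pi:\rho<R\}$. Constants may depend on $\Phi,w,v$, but never on $z_0$. We put $R_0=1/(8\omega)$. Since $j\ge\frac12$,
\begin{equation}\label{kbounds}
k\ge\frac1{2r}\ \text{ in }\Pi,\qquad k-\omega\ge\frac k2\ \text{ for }r\le2R_0 .
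\end{equation}
By \eqref{IMS} and Theorem~\ref{Th:planar}(i), every bounded real Lipschitz function $\chi$ satisfies
\begin{equation}\label{agmon}
Q_\Phi(\chi w)=\int\frac{\abs{L_\Phi(\chi w)}^2}h+(k-\omega)\chi^2\abs w^2=\int\frac{\abs{\nabla\chi}^2}h\abs w^2 .
\end{equation}

Let $\frac12\le\gamma\le1$ and $0<R\le R'\le R_0$. Consider the continuous function of $\rho$ defined by
\begin{equation}\label{weight}
\chi=\max(\rho,R)^{-\gamma}e^{\omega\max(\rho,R)}\quad\text{for }\rho\le R',
\end{equation}
which is affine for $R'\le\rho\le2R'$ and vanishes for $\rho\ge2R'$. For this weight, \eqref{kbounds} and \eqref{agmon} give
\begin{equation}\label{weighted}
\frac12\int_{U_R}k\chi^2\abs w^2+\int_{U_{R'}\setminus U_R}W_\gamma\,\chi^2\abs w^2\le C(R'),
\qquad W_\gamma=k-\omega-\frac1k\Bigl(\frac\gamma\rho-\omega\Bigr)^2 .
\end{equation}
The constant does not depend on $R$ or $\gamma$. In $U_{R_0}$ we have $\gamma/\rho\ge\omega$, and therefore
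\begin{equation}\label{Wlower}
W_\gamma\ge k-\frac\gamma\rho\qquad\text{at the points where }\frac\gamma\rho\le k .
\end{equation}

\begin{Prop}[Scale invariant estimate]\label{Prop:crit}
For $0<R\le R_0$ we have $\int_{U_R}k\abs w^2\le CR$.
\end{Prop}

\begin{proof}
Take $\gamma=\frac12$ and $R'=R_0$. Since $1/(2\rho)\le k$, \eqref{Wlower} shows that $W_\gamma\ge0$, and the claim follows from \eqref{weighted}.
\end{proof}

For $y=(r,z)\in\Pi$, let $B_y$ be the disc of centre $y$ and radius $r/2$. In the next proof we use again that $\Phi$ is a minimizer.

\begin{Lem}\label{Lem:RH}
There is $R_1\in(0,R_0]$ such that, for all $y=(r,z)$ with $r\le R_1$ and all $2\le q<\infty$,
\[
[w]_{q,\frac14B_y}+[v]_{q,\frac14B_y}\le C_q\,[w]_{2,B_y}.
\]
\end{Lem}

\begin{proof}
We claim that, for small $R$,
\begin{equation}\label{cacc}
\int_{U_R}rG(\Phi)\le CR .
\end{equation}
Let $K_1\subset\Pi$ be a compact set of positive measure on which $\Phi,w,v$ are bounded and $Y\ne0$. Put
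\[
A_1=\int_{K_1}\abs Y^2>0,\qquad A_2=\int_{K_1}\frac{\abs Y^2\abs w^2}h .
\]
Assume that $2R<\min_{K_1}r$ and $2R\le R_0$. Choose $\chi$ with $\chi=0$ in $U_R$, $\chi=1$ outside $U_{2R}$, and $\abs{\nabla\chi}\le1/R$. In $U_{2R}$ we have $1/h\le16R^2k$. By \eqref{agmon} and Proposition~\ref{Prop:crit},
\[
0\le\delta:=Q_\Phi(\chi w)\le16\int_{U_{2R}}k\abs w^2\le CR .
\]
We remove the potential from $U_R$ and compensate on $K_1$, by setting
\[
\Phi'=\one_{\Pi\setminus U_R}\Phi+t\one_{K_1}Y,\qquad t=\delta/A_1 .
\]
The function $\chi w$ vanishes in $U_R$ and equals $w$ near $K_1$. It is therefore a nonzero element of $H_{\Phi'}$, and
\[
Q_{\Phi'}(\chi w)=\delta-2tA_1+t^2A_2\le0
\]
if $R$ is small. So $\Phi'$ is binding. As $G$ is locally Lipschitz,
\[
c\le\cC(\Phi')\le c-\int_{U_R}rG(\Phi)+Ct,
\]
and \eqref{cacc} follows.

Now let $y=(r,z)$ with $r$ small, and take $z_0=z$. Then $B_y\subset U_{2r}$, and the first coordinate is at least $r/2$ in $B_y$. By \eqref{cacc} and \eqref{Glower}, $\norm M_{L^2(B_y)}\le\Lambda$ with $\Lambda$ independent of $y$.

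In $B_y$ the function $h$ is comparable to $1/r$, and $k\ge\omega$. Using \eqref{agmon} with a cut-off function supported in $B_y$ and equal to $1$ on $\frac12B_y$, we find
\[
[v]_{2,\frac12B_y}\le C[w]_{2,B_y}.
\]
The right-hand sides in \eqref{planar} are bounded by $C(\abs v+\abs w)/r$ in $B_y$. We conclude by applying Lemma~\ref{Lem:vekua} to both equations on $\frac12B_y$.
\end{proof}

The inequality $1/(2\rho)\le k$ used in Proposition~\ref{Prop:crit} can be an equality only on the ray $z=z_0$. Lemma~\ref{Lem:RH} prevents $w$ from concentrating along this ray, and this produces a gain.

\begin{Prop}[Improved estimate]\label{Prop:gain}
There is $\varepsilon\in(0,\frac12)$ such that
\[
\int_{U_R}k\abs w^2\le CR^{1+2\varepsilon},\qquad0<R\le R_1 .
\]
\end{Prop}

\begin{proof}
Let $\kappa\in(0,1)$ be a small number to be fixed, and put $\varepsilon=\kappa/24$. Let $\chi$ be the weight \eqref{weight} with $\gamma=\frac12+\varepsilon$ and $R'=R_1$. The set $\Sigma=\{r>(1-\kappa)\rho\}$ is a sector around the ray $z=z_0$, of aperture at most $C\sqrt\kappa$. Consider the finite quantities
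\[
I=\int_{U_{R_1}}k\chi^2\abs w^2,\qquad I'=\int_{U_{R_1}\cap\Sigma}k\chi^2\abs w^2 .
\]

We first compare $I'$ with $I$. Put $s_l=(15/16)^lR_1$ and $y_l=(s_l,z_0)$ for $l\ge0$. The set $\Sigma_l=\Sigma\cap\{s_{l+1}\le\rho<s_l\}$ has area at most $C\sqrt\kappa\,s_l^2$, and it lies in $\frac14B_{y_l}$ if $\kappa$ is small. H\"older's inequality and Lemma~\ref{Lem:RH} give
\[
\int_{\Sigma_l}\abs w^2\le\abs{\Sigma_l}^{1/2}\norm w^2_{L^4(\frac14B_{y_l})}\le C\kappa^{1/4}\int_{B_{y_l}}\abs w^2 .
\]
The discs $B_{y_l}$ have bounded overlap and lie in $U_{3R_1/2}$. On each of them, the ratio between the supremum and the infimum of $k\chi^2$ is bounded independently of $l$, $R$ and $\kappa$. Outside $U_{R_1}$ the weight $\chi$ is uniformly bounded. Summing over $l$ gives $I'\le C\kappa^{1/4}(I+1)$, with $C$ independent of $R$ and $\kappa$. We fix $\kappa$ so small that
\begin{equation}\label{half}
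I'\le\tfrac12(I+1).
\end{equation}

Next we bound $W_\gamma$ from below in $U_{R_1}$. By \eqref{kbounds}, $\gamma/\rho\le(1+2\varepsilon)kr/\rho$. Outside $\Sigma$ this is at most $(1-\kappa/2)k$, so $W_\gamma\ge\kappa k/2$ by \eqref{Wlower}. In $\Sigma$ we have $0\le\gamma/\rho-\omega\le k-\omega+2\varepsilon k$, so $W_\gamma\ge-6\varepsilon k$. Thus \eqref{weighted} implies
\[
\frac\kappa2(I-I')-6\varepsilon I'\le C .
\]
By \eqref{half} and the choice of $\varepsilon$, we get $\kappa I/8\le C$, uniformly in $R$. Since $\chi^2\ge R^{-1-2\varepsilon}$ in $U_R$, the proposition follows.
\end{proof}

\begin{Prop}[Pointwise estimate]\label{Prop:point}
The functions $w$ and $v$ belong to $W^{1,4}_\loc(\Pi)$, and
\[
\abs w+\abs v\le C\min(r,1)^\varepsilon\qquad\text{in }\Pi .
\]
\end{Prop}

\begin{proof}
On a disc $B$ of radius $R$, the Calder\'on--Zygmund and Morrey inequalities give
\begin{equation}\label{morrey}
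\norm u_{L^\infty(\frac12B)}\le C\bigl([u]_{4,B}+R\,[Du]_{4,B}\bigr),
\end{equation}
and the same holds with $\bar D$. Put $f=\abs w+\abs v$. By \eqref{planar}, Theorem~\ref{Th:planar}(iv) and $(F_2)$,
\begin{equation}\label{Dbound}
\abs{Dw}+\abs{\bar Dv}\le Cf+\frac Cr(f+f^3).
\end{equation}

Let $y=(r,z)$ with $r\le R_1/2$. Proposition~\ref{Prop:gain} with $z_0=z$ and $R=2r$ gives $[w]_{2,B_y}\le Cr^\varepsilon$. By Lemma~\ref{Lem:RH}, $[f]_{12,\frac14B_y}\le Cr^\varepsilon$. Then \eqref{Dbound} and \eqref{morrey} show that $f\le Cr^\varepsilon$ on $\frac18B_y$.

If $r>R_1/2$, let $B$ be the disc of centre $y$ and radius $R_1/4$. The $L^2(B)$ norms of $M$, $w$, $v$ and of the right-hand sides in \eqref{planar} are bounded independently of $y$. Lemma~\ref{Lem:vekua} bounds $f$ in $L^{12}(\frac12B)$, and \eqref{Dbound} and \eqref{morrey} give $f\le C$ on $\frac14B$. In both cases $Dw$ and $\bar Dv$ are in $L^4$ near $y$.
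\end{proof}

\section{Solution of the Dirac equation}\label{sec:init}

Let $\psi$ be defined by \eqref{ansatz}, and regard $\Phi$ as a function on $\R^3$. We write
\[
H=-i\alpha\cdot\nabla+m\beta,\qquad N=\partial_SF(S,P)\,\beta\psi+\partial_PF(S,P)\,\Gamma\psi .
\]
Since $\beta$ and $\Gamma$ anticommute, $\abs N=\abs\Phi\abs\psi$. By Theorem~\ref{Th:planar} and \eqref{densities}, $\psi$ is a nonzero element of $L^2(\R^3)$, and $(H-\omega)\psi=N$ off the axis. Proposition~\ref{Prop:point} and $(F_2)$ give
\begin{equation}\label{psibound}
\abs\psi\le C\bigl(1+r^{\varepsilon-\frac12}\bigr),\qquad\abs\Phi\le C\bigl(1+r^{2\varepsilon-1}\bigr).
\end{equation}

Put $\nu_0=\sqrt{m^2-\omega^2}$. The operator $H-\omega$ is invertible on tempered distributions, with inverse $(H+\omega)(-\Delta+\nu_0^2)^{-1}$. This inverse is the convolution with a matrix kernel $\mathcal G$ such that
\begin{equation}\label{kernel}
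\abs{\mathcal G(x)}\le C\bigl(\abs x^{-2}+\abs x^{-1}\bigr)e^{-\nu_0\abs x}.
\end{equation}

\subsection{Removal of the singularity}

\begin{Lem}\label{Lem:bounded}
We have $\psi=\mathcal G*N$ and $\psi\in L^\infty(\R^3)$.
\end{Lem}

\begin{proof}
By \eqref{psibound}, $\abs N\le C(1+r^{-3/2})$, so $N$ is uniformly locally integrable in $\R^3$. Multiply a test function by a cut-off function of $r$ that vanishes for $r\le\delta$ and equals $1$ for $r\ge2\delta$. In the weak formulation, the term containing the gradient of the cut-off is at most
\[
C\delta^{-1}\int_\delta^{2\delta}r^{-1/2}\,r\,dr\le C\delta^{1/2}.
\]
Letting $\delta\to0$, we see that $(H-\omega)\psi=N$ in all of $\R^3$. Hence $\psi=\mathcal G*N$.

Write $x=(x',x_3)$ with $x'\in\R^2$. By \eqref{kernel},
\[
\int_\R\abs{\mathcal G(x',x_3)}\,dx_3\le C\abs{x'}^{-1}e^{-\nu_0\abs{x'}/2}.
\]
For $0\le p<2$, consider the convolution in $\R^2$ of this last function with $1+\abs{x'}^{-p}$. It is bounded if $p<1$. In general it is at most $C(1+\abs{x'}^{-s'})$, for any $s'>\max(p-1,0)$.

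Suppose that $\abs\psi\le C(1+r^{-s})$ for some $0<s<\frac12$. By \eqref{psibound}, $\abs N\le C(1+r^{-p})$ with $p=s+1-2\varepsilon$. If $s\le\varepsilon$, it follows that $\psi$ is bounded. If $s>\varepsilon$, it follows that the assumed estimate holds with $s-\varepsilon$ in place of $s$. Starting from $s=\frac12-\varepsilon$, we conclude in finitely many steps.
\end{proof}

\subsection{Regularity and decay}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
We know that $\psi\ne0$, that $J_3\psi=j\psi$ and that \eqref{NLD} holds in $\R^3$. By Lemma~\ref{Lem:bounded}, $\Phi$ is bounded and $N\in L^2\cap L^\infty$. Mikhlin's multiplier theorem gives $\psi\in W^{1,q}(\R^3)$ for $2\le q<\infty$. In particular $\psi$ is continuous and tends to zero at infinity. Since $\nabla F(0)=0$, so does $\Phi$.

Let $0<\nu<\nu_0$ and $g_n(x)=e^{\nu\min(\abs x,n)}$. By \eqref{kernel}, $A=\int_{\R^3}\abs{\mathcal G(x)}e^{\nu\abs x}\,dx$ is finite. As $g_n(x)\le e^{\nu\abs{x-\tilde x}}g_n(\tilde x)$, the identity $\psi=\mathcal G*N$ implies
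\[
\norm{g_n\psi}_{L^\infty}\le A\,\norm{g_nN}_{L^\infty}.
\]
Outside a fixed ball we have $A\abs\Phi\le\frac12$. Therefore $\norm{g_n\psi}_{L^\infty}\le\frac12\norm{g_n\psi}_{L^\infty}+C$, with $C$ independent of $n$. Letting $n\to\infty$ proves the decay estimate.

Finally, suppose that $F$ is smooth. If $\psi\in W^{l,4}_\loc$ with $l\ge1$, then $N\in W^{l,4}_\loc$, and so $\psi\in W^{l+1,4}_\loc$ by elliptic regularity. Hence $\psi\in C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:cubic}]
The function $F=\frac12(aS^2+bP^2)$ is smooth and satisfies $(F_1)$ and $(F_2)$. It satisfies $(F_3)$ if $b>0$ and $(F_3')$ if $b=0$.
\end{proof}

\section{Remarks and consequences}\label{sec:rem}

\subsection{Vector and axial interactions}
The identity
\[
(\xi^\dagger\sigma\xi)\cdot(\eta^\dagger\sigma\eta)=2\abs{\xi^\dagger\eta}^2-\abs\xi^2\abs\eta^2
\]
gives the Fierz relations
\[
(\psi^\dagger\psi)^2-\abs{\psi^\dagger\alpha\psi}^2=S^2+P^2=\abs{\psi^\dagger\gamma^5\alpha\psi}^2-(\psi^\dagger\gamma^5\psi)^2 .
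\]
Thus the Minkowski squares of the vector and axial currents coincide, up to sign, with the Nambu--Jona-Lasinio interaction $S^2+P^2$. The three corresponding massive equations are all of the form \eqref{cubic} with $a=b$.

\subsection{The opposite sign of the coupling}
The charge conjugation $(\xi,\eta)\mapsto(i\sigma_2\bar\eta,-i\sigma_2\bar\xi)$ maps a solution of \eqref{chiral} to a solution with the same $M$ and with frequency $-\omega$. It changes $Z$ into $-Z$ and $j$ into $-j$. Hence Theorem~\ref{Th:cubic} also holds for $a<0$, $b\le0$ and $-m<\omega<0$. In particular the vector and axial models have solitary waves for either sign of the coupling constant.

\subsection{Necessity of the scalar term}
The case $a=0$ has to be excluded. Let $\psi\in H^1\cap L^\infty$ solve \eqref{cubic} with $a=0$, and take the real part of the $L^2$ product of the equation with $\beta\psi$. Since $\beta$ anticommutes with $\alpha_l$ and $\Gamma$, we get
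\[
m\int_{\R^3}\abs\psi^2\,dx=\omega\int_{\R^3}S\,dx .
\]
As $\abs S\le\abs\psi^2$, this forces $\psi=0$ when $\abs\omega<m$.

\subsection{Cases that are not covered}
Our proof does not apply when $ab<0$, because $F$ is then neither convex nor concave. Nor does it apply to \eqref{powers} with an exponent larger than $2$. In that case the cost no longer controls $\Phi$ in $L^2_\loc(\Pi)$, which is the norm required by Lemma~\ref{Lem:vekua}.

\end{document}
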